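\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{arXiv:#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypo}[theorem]{Hypothesis}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ol}{\overline}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
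\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}

\numberwithin{equation}{section}

\begin{document}

\title[Inverse Scattering Transform with Arbitrary Backgrounds]{Inverse Scattering Transform for the Toda Hierarchy with Arbitrary Backgrounds and Summable Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct the inverse scattering transform for all bounded solutions of the Toda hierarchy which are summable perturbations, as $n\to+\infty$, of an arbitrary bounded background solution. There is no moment condition, no condition on the spectrum of the background, and no asymptotic condition as $n\to-\infty$. The scattering data contain one conserved object beyond the classical ones. We show that it cannot be omitted in general and give conditions under which it can.
\end{abstract}

\maketitle

\section{Introduction}

The inverse scattering transform solves the Toda lattice by trading the coefficients of its Jacobi operator for a reflection coefficient and norming constants, whose time dependence is explicit. For decaying perturbations of a constant solution this is textbook material \cite{tjac}, \cite{ta}. Egorova, Michor, and Teschl carried the method over to finite-gap backgrounds \cite{emtist} and then, in \cite{emt}, to solutions of the hierarchy which approach different finite-gap solutions at the two ends of the lattice. Their result, like the scattering theory \cite{emtstp2} behind it, rests on three assumptions: the backgrounds are finite-gap, there is a background at each end, and the perturbation has a finite first moment.

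Each assumption has been relaxed in some neighboring setting. Volberg and Yuditskii \cite{voyu} developed stationary inverse scattering for Jacobi operators of Szeg\H{o} class whose spectrum is absolutely continuous and homogeneous, with the same spectral set at both ends. In this class the reflection coefficient need not determine the operator (see also \cite{khyu}), and they gave a criterion for uniqueness. Grunert \cite{gr} treated Schr\"odinger operators with certain steplike infinite-gap backgrounds under a moment condition. For the Korteweg--de Vries equation, Grudsky and Rybkin \cite{grry} admit almost arbitrary behavior at $-\infty$ if the solution is short-range at $+\infty$. The norming constants then turn into a measure \cite{ry1}. Integrable potentials without a first moment were handled in the reflectionless case in \cite{hmm}, and for data in $L^1\cap L^2$ supported on a half-line in \cite{ry2}.

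Another line of work takes as its data the two Weyl functions at a fixed point. It covers very general initial conditions, see Kudryavtsev \cite{ku} and Kotani, Xu, and Zhang \cite{kxz} for the Toda lattice and Rybkin \cite{ry3} for the Korteweg--de Vries equation in $L^2$. Unlike scattering data, these functions do not evolve by explicit multipliers.

The purpose of this paper is to remove all three assumptions of \cite{emt} together. The background at $+\infty$ may be any bounded solution, of any spectral type. The perturbation need only be summable there, and at $-\infty$ we ask only for boundedness. Our scattering data are a reflection coefficient $R$, a norming measure $\rho$, and a weight $\Delta$ which records the size of the Jost function up to a bounded factor. The weight can be computed from an arbitrarily remote tail of the initial condition. We prove that these data are conserved (Theorem~\ref{thmtime}) and that they give the solution at any $(n,t)$ through one uniquely solvable linear equation (Theorem~\ref{thmmain}).

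With more decay one can take $\Delta=1$, and the equation becomes a Gel'fand--Levitan--Marchenko equation (Theorem~\ref{thmglm}). For finite-gap backgrounds the first moment suffices, so that we recover the reconstruction of \cite{emt} with no hypothesis at $-\infty$. Some finite moment suffices for reflectionless backgrounds with homogeneous spectrum and for the Fibonacci Hamiltonian. If both ends are finite-gap and the right band edges lie inside the left bands, the classical data determine the solution with no moment at all (Theorem~\ref{thmstep}). In general, however, $\Delta$ is needed already for perturbations of size $O(n^{-2})$ (Theorem~\ref{thmex}). We do not address the problem of characterizing which triples $(R,\rho,\Delta)$ occur.

The idea of finding Jost solutions as reproducing kernels for a metric built from $R$ is taken from \cite{voyu}. The difficulty is that the metric does not tell us in which space of functions to look. We identify this space from $\Delta$ and the background by imposing a dissipative boundary condition, which works for every spectral type.

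Sections~\ref{secth} and~\ref{secivp} introduce the hierarchy and show that summability persists. Section~\ref{secweyl} contains the main technical step, a description of the expansions in Weyl solutions. The transform is constructed in Section~\ref{secist}. Section~\ref{secglm} derives the Gel'fand--Levitan--Marchenko equation, and Section~\ref{secfg} returns to finite-gap backgrounds.

\section{The Toda hierarchy}
\label{secth}

Our notation follows \cite{emt} and \cite[Chapter~12]{tjac}. Let $a(t)$, $b(t)$ be bounded real sequences with $a(n,t)>0$. (Signs of $a$ are conserved and can be removed by a diagonal unitary map.) Let $H(t)$ be the operator in $\ell^2(\Z)$ given by
\[
\tau(t)f(n)=a(n,t)f(n+1)+a(n-1,t)f(n-1)+b(n,t)f(n).
\]
Fix $r\in\N_0$ and real constants $c_0=1,c_1,\dots,c_r$, $c_{r+1}=0$, and put
\[
g_j(n)=\sum_{l=0}^j c_{j-l}\spr{\delta_n}{H^l\delta_n},\qquad
h_j(n)=2a(n)\sum_{l=0}^j c_{j-l}\spr{\delta_{n+1}}{H^l\delta_n}+c_{j+1}.
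\]
Scalar products are linear in the second argument. The $r$-th Toda equation is
\be\label{tl}
\dot a(n)=a(n)\big(g_{r+1}(n+1)-g_{r+1}(n)\big),\qquad \dot b(n)=h_{r+1}(n)-h_{r+1}(n-1).
\ee
It is the compatibility condition of the Lax system
\be\label{lax}
\tau u=zu,\qquad \dot u(n)=2a(n)G_r(z,n)u(n+1)-H_{r+1}(z,n)u(n),
\ee
where $G_r=\sum_{j=0}^r z^jg_{r-j}$ and $H_{r+1}=z^{r+1}+\sum_{j=0}^r z^jh_{r-j}-g_{r+1}$.

We use the following facts from \cite[Section~12.2, Lemmas~12.15 and 12.16]{tjac}. Bounded initial data give a unique global solution of \eqref{tl} in $\ell^\infty\oplus\ell^\infty$, and the operators $H(t)$ are unitarily equivalent. The Wronskian
\[
W(u_1,u_2)=a(n)\big(u_1(n)u_2(n+1)-u_1(n+1)u_2(n)\big)
\]
of two solutions of \eqref{lax} is independent of $n$ and $t$. For nonreal $z$, a solution of \eqref{lax} which is square summable near $+\infty$, or near $-\infty$, at one time is so at all times.

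We call the column vector $\mathbf u(n,t)=(u(n,t),a(n-1,t)u(n-1,t))$ the Cauchy data of $u$. For solutions of \eqref{lax} we have
\be\label{theta}
\mathbf u(n,t)=\Theta(z,n,t)\,\mathbf u(0,0),
\ee
where the matrix $\Theta$ is entire in $z$, real for real $z$, and of determinant one.

Throughout, $\C_+$ is the upper half-plane, and the value of a function at $\lam\in\R$ means its limit along $\lam+\I\eps$, $\eps\downarrow0$. If no measure is named, ``a.e.'' refers to Lebesgue measure. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$. Such constants may depend on $(n,t)$ but never on the spectral parameter.

\section{The initial value problem}
\label{secivp}

Objects which belong to the background carry the index $q$. Set
\[
v(n,t)=\Big|\log\frac{a(n,t)}{a_q(n,t)}\Big|+|b(n,t)-b_q(n,t)|.
\]

\begin{hypo}\label{hyp}
The pairs $(a,b)$ and $(a_q,b_q)$ are bounded solutions of \eqref{tl} with $a,a_q>0$, and $\sum_{n\ge0}v(n,0)<\infty$.
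\end{hypo}

If $\inf_n a_q(n,0)>0$, this just says that $a-a_q$ and $b-b_q$ are initially summable near $+\infty$. The next lemma is a one-sided variant of \cite[Lemma~3.1]{emt}.

\begin{lemma}\label{lemivp}
Assume Hypothesis~\ref{hyp}. For each $N\in\Z$ the sum $\sum_{n\ge N}v(n,t)$ is bounded on compact time intervals.
\end{lemma}

\begin{proof}
Let $t\ge0$, the other case being similar, and put $v_0=|a-a_q|+|b-b_q|$. This is bounded and at most $Cv$. The right-hand sides of \eqref{tl} are polynomials in finitely many uniformly bounded coefficients, so
\[
v_0(n,t)\le v_0(n,0)+C\int_0^t\sum_{|k|\le r+2}v_0(n+k,s)\,ds.
\]
Sum this with the weight $\E^{n}$ for $n<0$ and $\E^{-\eps n}$ for $n\ge0$, where $0<\eps\le1$. Gronwall's inequality gives a bound independent of $\eps$, and $\eps\downarrow0$ proves the claim for $v_0$. Since $\partial_t\log a$ is also such a polynomial, $v(n,t)-v(n,0)$ is bounded by an integral of the same form.
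\end{proof}

\section{Expansions in Weyl solutions}
\label{secweyl}

In this section $n$ and $t$ are fixed and no background is involved. For $z\in\C_+$ let $\psi$ and $\psi_-$ be nontrivial solutions of $\tau u=zu$ which are square summable near $+\infty$ and $-\infty$, respectively. We assume that they are analytic in $z$ and have finite nontrivial boundary values a.e. Let $\Psi$ be the Cauchy data of $\psi$ at $n$, and define
\[
\kappa=-a(n-1)\psi(n-1),\qquad m=\frac{\psi(n)}{\kappa},\qquad \tilde m=\frac{\psi_-(n)}{a(n-1)\psi_-(n-1)}.
\]
Both $m$ and $\tilde m$ map $\C_+$ to $\C_+$ \cite[Chapter~2]{tjac}. If $H_n^+$ is the restriction of $H$ to $[n,\infty)$, then
\[
m(z)=\spr{\delta_n}{(H_n^+-z)^{-1}\delta_n}=\int\frac{d\mu(\lam)}{\lam-z}.
\]
The role of the Jost function will be played by
\be\label{defJ}
J=\psi(n)-\I a(n-1)\psi(n-1)=\kappa(m+\I),\qquad |\Psi|\le|J|\le\sqrt2\,|\Psi|.
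\ee
The inequalities hold because $\im m\ge0$.

For real $c\in\ell^2([n,\infty))$ put $\psi[c]=\sum_{k\ge n}c(k)\psi(k)$. The spectral representation of $H_n^+$ maps these $c$ isometrically onto the real functions $h\in L^2(\mu)$. Since $\psi/\kappa=(H_n^+-z)^{-1}\delta_n$ on $[n,\infty)$, we have
\be\label{defY}
\psi[c]=\kappa Y,\qquad Y(z)=\int\frac{h(\lam)\,d\mu(\lam)}{\lam-z}.
\ee
Let $\Pi_n$ be the projection onto $\delta_n$. The compression of $(H-z)^{-1}$ to $[n,\infty)$ is $(H_n^++\tilde m^{-1}\Pi_n-z)^{-1}$. Hence
\be\label{krein}
\spr{c}{(H-z)^{-1}c}=\int\frac{h^2\,d\mu}{\lam-z}-\frac{Y^2}{m+\tilde m}.
\ee
With $\tilde m$ replaced by $\I$, the same formula holds for the dissipative operator $A_n=H_n^+-\I\Pi_n$. If $\phi$ is the solution with Cauchy data $(\I,1)$ at $n$, then
\be\label{greenA}
\spr{\delta_k}{(A_n-z)^{-1}\delta_l}=\frac{\phi(k)\psi(l)}{J},\qquad n\le k\le l,
\ee
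and the kernel is symmetric. By \eqref{defJ} each of these functions is bounded on bounded subsets of $\C_+$, and therefore $O((1+|z|)^{-1})$ on $\C_+$.

On the real line we define
\be\label{defR}
w=\frac{W(\psi,\ol\psi)}{2\I}=|\kappa|^2\im m,\qquad
R=-\frac{W(\psi_-,\ol\psi)}{W(\psi_-,\psi)}=-\frac{\ol\kappa}{\kappa}\,\frac{\ol m+\tilde m}{m+\tilde m},
\ee
and the transmission density
\be\label{defT}
\cT=\frac{|W(\psi_-,\ol{\psi_-})|}{2|W(\psi_-,\psi)|^2}=\frac{\im\tilde m}{|\kappa|^2|m+\tilde m|^2}.
\ee
The reflection coefficient $R$ is only used on $\Sigma=\{\lam: w(\lam)>0\}$. Up to a null set, $\Sigma$ lies in $\sig(H)$, and it may be empty. On $\Sigma$ we have $1-|R|^2=4w\cT\ge0$. Therefore the real bilinear form
\[
I(f_1,f_2)=\frac1{2\pi}\int_\Sigma\re\big(f_1\ol{f_2}+Rf_1f_2\big)\frac{d\lam}{w}
\]
has a nonnegative integrand when $f_1=f_2$.

We need an algebraic identity. Let $h$ be real, $\im Y=h\im m$, $g=Y/(m+\tilde m)$, and $f=\kappa Y$. From $|g|^2\im(m+\tilde m)=\im(Y\ol g)$ we get
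\be\label{alg1}
h^2\im m-\im(Yg)=|h-g|^2\im m+|g|^2\im\tilde m .
\ee
The last term is $\cT|f|^2$. Moreover, $\ol f+Rf=-2\I\,\ol\kappa\,(h-g)\im m$, so that
\be\label{alg2}
|h-g|^2\im m+|g|^2\im\tilde m=\frac{|f|^2+\re(Rf^2)}{2w}\qquad\text{on }\Sigma.
\ee

Finally, let $\omega$ be the spectral measure of $H$ for the vector $e=\delta_n-\I a(n-1)\delta_{n-1}$. It is the sum of the spectral measures of $\delta_n$ and $a(n-1)\delta_{n-1}$, hence of maximal type. The Green function of $H$ is $\psi_-(k)\psi(l)/W(\psi_-,\psi)$ for $k\le l$. For $M=\spr{e}{(H-z)^{-1}e}$ this gives
\be\label{defM}
M+\I=\frac{(m+\I)(\tilde m+\I)}{m+\tilde m},\qquad
\frac{\psi[c]}{J}=\frac{\spr{e}{(H-z)^{-1}c}}{M+\I},
\ee
and consequently
\be\label{imM}
\im M=\frac{(1+|\tilde m|^2)\im m+(1+|m|^2)\im\tilde m}{|m+\tilde m|^2}.
\ee
Let $\nu$ consist of the singular part $\omega_s$ of $\omega$ and the absolutely continuous part outside $\Sigma$. By \eqref{imM},
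\be\label{defnu}
d\nu=d\omega_s+\frac1\pi\chi_{\R\setminus\Sigma}\,|J|^2\cT\,d\lam .
\ee

Two known theorems control the singular part. By Poltoratski's theorem \cite{po}, if a complex measure $\omega'$ is absolutely continuous with respect to $\omega$, the quotient of their Cauchy transforms has the boundary value $d\omega'/d\omega$ at $\omega_s$-a.e.\ point. By Kac's theorem (see \cite{si}), the singular spectrum of $H$ is simple.

\begin{lemma}\label{lempars}
Let $c\in\ell^2([n,\infty))$ be real and $f=\psi[c]$. Then $f/J$ has boundary values $\nu$-a.e., and
\[
\|c\|^2=I(f,f)+\int|f/J|^2\,d\nu .
\]
\end{lemma}

\begin{proof}
We compute the mass of the spectral measure of $c$. By \eqref{krein}, its absolutely continuous density is $1/\pi$ times \eqref{alg1}. The set $\Sigma$ therefore contributes $I(f,f)$, and its complement contributes $\pi^{-1}\int_{\R\setminus\Sigma}\cT|f|^2d\lam$.

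At $\omega_s$-a.e.\ point we have $M\to\infty$. So by \eqref{defM} and Poltoratski's theorem, $f/J$ tends to the density, with respect to $\omega$, of the mixed spectral measure of $e$ and $c$. By Kac's theorem and the maximality of $\omega$, the singular component of $e$ is cyclic for the singular subspace. Hence the singular component of $c$ has squared norm $\int|f/J|^2d\omega_s$.
\end{proof}

The next lemma says which functions have such an expansion. The equivalence of (i) and (iii) is in the spirit of the theory of de Branges--Rovnyak spaces \cite{sa}. We give a direct proof.

\begin{lemma}\label{lemconv}
Let $f$ be analytic in $\C_+$ with $|f|\le C|J|/(1+|z|)$, and let $f/\kappa$ be real a.e.\ on $\R\setminus\Sigma$. The following are equivalent:
\begin{enumerate}
\item[(i)] $f=\psi[c]$ for some real $c\in\ell^2([n,\infty))$;
\item[(ii)] $I(f,f)<\infty$;
\item[(iii)] the right-hand side of \eqref{half} is finite.
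\end{enumerate}
In this case
\be\label{half}
\pi\|c\|^2=\int_\R\frac{|f|^2}{|J|^2}\,d\lam+\int_\Sigma\frac{|\im(f\ol\Psi)|^2}{w|J|^2}\,d\lam ,
\ee
where the imaginary part is taken componentwise.
\end{lemma}

\begin{proof}
Put $\Phi=f/J$ and $Y=f/\kappa=(m+\I)\Phi$. The function $\Phi$ is bounded and has boundary values in $L^2(\R)$. On $\C_+$, and a.e.\ on $\R$, define
\[
Q=|\Phi|^2+\frac{|\im Y-\Phi\im m|^2}{\im m}.
\]
On $\R\setminus\Sigma$, where $\im Y=\im m=0$, the second term is read as zero. Since
\[
(m+\I)(\im Y-\Phi\im m)=\im(Y\ol m)+\I\im Y,
\]
the right-hand side of \eqref{half} equals $\int_\R Q\,d\lam$.

Lemma~\ref{lempars} shows that (i) implies (ii). Assume (ii), and on $\Sigma$ set $h=\im Y/\im m$ and $g=Y/(m+\tilde m)$. By \eqref{alg2}, $|h-g|^2\im m$ is integrable over $\Sigma$. The inequality $|m+\I|^2\le2|m+\tilde m|^2+2(1+|\tilde m|^2)$ and \eqref{imM} give
\[
|g|^2\im m\le2\|\Phi\|_\infty^2(\im m+\im M),
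\]
which is integrable too. Hence so are $h^2\im m$ and $|h-\Phi|^2\im m$, and (iii) follows.

Assume (iii). Let $\beta=-1/(m+\I)$, which is bounded and analytic. For $\xi\in\C$ consider
\begin{align*}
s_\xi&=|\xi\beta+\Phi|^2-|\xi|^2\im\beta-2\re\xi\,\im\Phi\\
&=|\Phi|^2-|\xi\beta|^2\im m+2\re\big(\xi\beta(\im Y-\ol\Phi\im m)\big).
\end{align*}
By the first line, $s_\xi$ is the squared modulus of a bounded analytic function plus a bounded harmonic function. It is therefore at most the Poisson integral of its boundary values. By the second line, $\sup_\xi s_\xi=Q$, both in $\C_+$ and a.e.\ on $\R$. So $Q$ is at most the Poisson integral of $Q|_\R$. Since $(\im Y)^2/\im m\le2Q+2\|\Phi\|^2_\infty\im m$, we obtain
\[
C_0=\sup_{y>0}\int_\R\frac{(\im Y(x+\I y))^2}{\im m(x+\I y)}\,dx<\infty .
\]
For bounded continuous $\varphi$, the Cauchy--Schwarz inequality yields
\[
\Big(\int|\varphi(x)\im Y(x+\I y)|\,dx\Big)^2\le C_0\int|\varphi(x)|^2\im m(x+\I y)\,dx .
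\]
The choice $\varphi=1$ shows that $\im Y$ is the Poisson integral of a finite real measure. Letting $y\downarrow0$ for compactly supported $\varphi$, we see that this measure defines a bounded functional on $L^2(\mu)$. It thus equals $\pi h\,d\mu$ for a real $h\in L^2(\mu)$. Then $Y$ differs from the Cauchy transform of $h\,d\mu$ by a constant, which is zero because both vanish at $\I\infty$. By \eqref{defY} this proves (i).

It remains to prove \eqref{half}. For any real $c\in\ell^2([n,\infty))$, form $Q$ from $\psi[c]$. By \eqref{krein} and \eqref{alg1} with $\tilde m=\I$, $Q|_\R$ is the imaginary part of the boundary value of $\spr{c}{(A_n-z)^{-1}c}$. This is a Herglotz function whose measure has mass $\|c\|^2$, so $\int Q\,d\lam\le\pi\|c\|^2$. If $c$ has finite support, the function is bounded by \eqref{greenA}, its measure is absolutely continuous, and equality holds. Both sides are bounded quadratic forms in $c$, so equality holds for all $c$.
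\end{proof}

\section{Inverse scattering transform}
\label{secist}

From now on we assume Hypothesis~\ref{hyp}. For $z\in\C_+$ let $\psi_q(z,n,t)$ be the solution of the Lax system of the background which is square summable near $+\infty$ and satisfies
\[
J_q(z,0,0)=1 .
\]
Its Cauchy data at $(0,0)$ are $(m_q,-1)/(m_q+\I)$, which are bounded and analytic. By Lemma~\ref{lemivp} the operator $V_n=H_n^+-H_{q,n}^+$ is trace class at all times, and we can define
\[
K_0(n,t)=\prod_{k\ge n}\frac{a_q(k,t)}{a(k,t)},\qquad K_1(n,t)=\sum_{k>n}\big(b_q(k,t)-b(k,t)\big).
\]
These quantities determine the solution:
\be\label{recon}
\begin{split}
a(n,t)&=a_q(n,t)\,K_0(n+1,t)/K_0(n,t),\\
b(n,t)&=b_q(n,t)+K_1(n,t)-K_1(n-1,t).
\end{split}
\ee

We build the Jost solution from perturbation determinants, as Killip and Simon \cite{ks} do for a constant background. Recall Krein's theorem \cite[Chapter~8]{ya}: if $H_0$ and $V$ are self-adjoint and $V$ is trace class, there is a real function $\xi$ with
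\be\label{ssf}
\det\big(1+V(H_0-z)^{-1}\big)=\exp\int\frac{\xi(\lam)\,d\lam}{\lam-z},\qquad \|\xi\|_{L^1}\le\|V\|_1 .
\ee

\begin{lemma}\label{lemjost}
For $z\in\C_+$ there is a unique solution $\psi$ of \eqref{lax} such that $\psi(z,n,t)/\psi_q(z,n,t)\to1$ as $n\to+\infty$ for every $t$. It is analytic in $z$, and
\begin{align}\label{asym}
\frac{\psi(z,n,t)}{\psi_q(z,n,t)}&=K_0(n,t)\Big(1+\frac{K_1(n,t)}{z}+O(z^{-2})\Big),\qquad z\to\infty,\\
\label{Jdet}
\frac{J(z,n,t)}{J_q(z,n,t)}&=K_0(n,t)\det\big(1+V_n(A_{q,n}-z)^{-1}\big).
\end{align}
It has finite nontrivial boundary values a.e., and $w=w_q$ a.e. In particular, $\Sigma=\Sigma_q$. For a.e.\ $\lam\notin\Sigma$ the quotient $\psi(\lam,n,t)/\psi_q(\lam,0,0)$ is real.
\end{lemma}

\begin{proof}
Fix $t$, write $m_n$ for the function $m$ at the site $n$, and let $d_n=\det(1+V_n(H_{q,n}^+-z)^{-1})$. Determinants are multiplicative, so for $\im s\le0$
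\be\label{dets}
\det\big(1+V_n(H_{q,n}^++s\Pi_n-z)^{-1}\big)=d_n\frac{1+sm_n}{1+sm_{q,n}} .
\ee
As $s\to+\infty$, the resolvent on the left tends in norm to $0\oplus(H_{q,n+1}^+-z)^{-1}$. Hence $d_{n+1}=d_nm_n/m_{q,n}$. It follows that
\[
\psi(n):=K_0(n)\,d_{n+1}\,\psi_q(n)
\]
satisfies $\psi(n)=-a(n-1)m_n\psi(n-1)$ for all $n$, so it is a Weyl solution of $H$ at $+\infty$. Since $\|V_n\|_1\to0$, we have $\psi/\psi_q\to1$. Weyl solutions are unique up to a factor, so this property determines $\psi$. Expanding $d_{n+1}$ at infinity gives \eqref{asym}, and $s=-\I$ in \eqref{dets} gives \eqref{Jdet}.

Next let $u$ solve \eqref{lax} with $u=\psi$ at $t=0$. It remains a Weyl solution, so it does not vanish and
\[
\partial_t\log u(n)=-2a(n)^2G_r(z,n)\,m_{n+1}-H_{r+1}(z,n).
\]
The analogous formula holds for $\psi_q$. We have $|m_n-m_{q,n}|\le\|V_n\|/(\im z)^2$. Thus the difference of the two right-hand sides is bounded in $(n,t)$ and tends to zero as $n\to+\infty$. Integration in $t$ shows $u/\psi_q\to1$ at every time, that is, $u=\psi$.

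By \eqref{theta} it suffices to prove the remaining claims at $t=0$. The boundary values of $d_n$ are finite and nonzero a.e.\ by \eqref{ssf}. Let $H^N$ have the coefficients of $H$ at the sites $n<N$ and those of $H_q$ at the sites $n\ge N$. Its Jost solution $\psi^N$ equals $\psi_q$ for $n\ge N$. Hence $W(\psi^N,\ol{\psi^N})=2\I w_q$, and $\psi^N/\psi_q(\lam,0,0)$ is a real solution for a.e.\ $\lam$ with $w_q(\lam)=0$.

For fixed $n$ and large $N$, the quotient $\psi(n)/\psi^N(n)$ is $K_0(N)$ times the perturbation determinant of the restrictions of $H$ and $H^N$ to $[n+1,\infty)$. The trace norm of their difference tends to zero. By \eqref{ssf} and the weak type $(1,1)$ bound for the Hilbert transform, the boundary values of the quotient tend to one in measure. So along a subsequence
\be\label{subseq}
\psi^N(\lam,n)\to\psi(\lam,n)\quad\text{for all $n$ and a.e.\ }\lam,
\ee
and both properties of $\psi^N$ pass to the limit.
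\end{proof}

We apply Section~\ref{secweyl} to this $\psi$ and to a solution $\psi_-$ of \eqref{lax}. Write $\nu_{n,t}$ for the measure \eqref{defnu} at $(n,t)$, and put
\[
D(z)=J(z,0,0),\qquad \nu=\nu_{0,0}.
\]

\begin{theorem}\label{thmtime}
Assume Hypothesis~\ref{hyp}. The functions $R$ and $\cT$ do not depend on $t$. For every $(n,t)$,
\be\label{Jcomp}
|J(z,n,t)|\asymp|D(z)|\,|J_q(z,n,t)|,\qquad z\in\C_+ .
\ee
Moreover, $|J(\cdot,n,t)/D|$ has finite positive boundary values $\nu$-a.e., and
\be\label{nutime}
d\nu_{n,t}=|J(\cdot,n,t)/D|^2\,d\nu .
\ee
\end{theorem}

\begin{proof}
The first claim holds because Wronskians are conserved. On bounded subsets of $\C_+$, \eqref{theta} and \eqref{defJ} give $|J(z,n,t)|\asymp|D(z)|$ and $|J_q(z,n,t)|\asymp1$. For large $|z|$, both $|J/J_q|$ and $|D|$ are $\asymp1$ by \eqref{Jdet}. This proves \eqref{Jcomp}.

The absolutely continuous part of \eqref{nutime} follows from \eqref{defnu}. For the singular part, note that $\omega_{n,t}$ and $\omega_{0,0}$ are equivalent, being of maximal type for unitarily equivalent operators. By Poltoratski's theorem the density we seek is the boundary value of $|M_{n,t}+\I|/|M_{0,0}+\I|$. By \eqref{defM},
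\[
|M+\I|=\frac{|J\,J_-|}{|W(\psi_-,\psi)|},\qquad J_-=\psi_-(n)+\I a(n-1)\psi_-(n-1).
\]
Consider $m$, $\tilde m$, and $M$ at $(0,0)$. At $\omega_s$-a.e.\ $\lam$, the function $m/(m+\I)=\psi(0)/J$ converges by Lemma~\ref{lempars}, so $m$ converges on the Riemann sphere. Also $M\to\infty$, so by \eqref{defM} the chordal distance between $m$ and $-\tilde m$ tends to zero. As these lie in opposite half-planes, their common limit is in $\R\cup\{\infty\}$. Hence the Cauchy data of $\psi$ and $\psi_-$ at $(0,0)$ converge projectively to the same real unit vector $x$. By \eqref{theta}, both $|J(\cdot,n,t)/J(\cdot,0,0)|$ and $|J_-(\cdot,n,t)/J_-(\cdot,0,0)|$ tend to $|\Theta(\lam,n,t)x|$. This gives \eqref{nutime}.
\end{proof}

\begin{remark}
As with the functions $\hat\psi_\pm$ of \cite{emt}, the whole time dependence is carried by the background solution. If one divides $\psi$ by $\psi_q(z,0,t)$, the reflection coefficient becomes $R(\lam)\psi_q(\lam,0,t)/\ol{\psi_q(\lam,0,t)}$. This is the evolution law of \cite[Theorem~5.2]{emt}.
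\end{remark}

A Borel function $\Delta:\C_+\to(0,\infty)$ will be called a \emph{Jost weight} if $\Delta\asymp|D|$ on $\C_+$ and $\Delta/|D|$ has boundary values $\nu$-a.e. Given any Jost weight, the \emph{scattering data} are
\be\label{data}
\cS=(R,\rho,\Delta),\qquad d\rho=(\Delta/|D|)^2\,d\nu .
\ee
By Theorem~\ref{thmtime} we have $\Delta\asymp|J/J_q|$ and $d\rho=(\Delta/|J|)^2d\nu_{n,t}$ at every $(n,t)$. In this sense $\cS$ is conserved. The function $|D|$ is always a Jost weight, but one can be found from much less information.

\begin{lemma}\label{lemtail}
Let $\tilde H$ be a Jacobi operator whose coefficients agree with those of $H(0)$ near $+\infty$. Then the Cauchy data at $(0,0)$ satisfy $\tilde\Psi=\Omega\Psi$, where $\Omega$ is a real polynomial matrix of determinant one, and $|\tilde D|$ is a Jost weight for $H$.
\end{lemma}

\begin{proof}
The two Jost solutions coincide for large $n$, which gives $\Omega$. We get $|\tilde D|\asymp|D|$ from \eqref{defJ} on bounded sets and from \eqref{Jdet} near infinity. Finally, $\Psi/D=(m,-1)/(m+\I)$ has boundary values $\nu$-a.e.\ by Lemma~\ref{lempars}, and hence so does $\tilde D/D$.
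\end{proof}

We turn to the inverse problem. Let $X(n,t)$ be the real vector space of all analytic functions $f$ on $\C_+$, with boundary values a.e., such that
\begin{enumerate}
\item[(X1)] $|f(z)|\le C_f\,\Delta(z)|J_q(z,n,t)|/(1+|z|)$ on $\C_+$;
\item[(X2)] $f(\lam)/\psi_q(\lam,0,0)$ is real for a.e.\ $\lam\notin\Sigma_q$;
\item[(X3)] $\int_{\Sigma_q}\big(|f|^2+\re(Rf^2)\big)\,w_q^{-1}d\lam<\infty$.
\end{enumerate}
On this space put
\begin{gather}\label{sprS}
\spr{f_1}{f_2}_\cS=\frac1{2\pi}\int_{\Sigma_q}\re\big(f_1\ol{f_2}+Rf_1f_2\big)\frac{d\lam}{w_q}
+\int\frac{\re(f_1\ol{f_2})}{\Delta^2}\,d\rho,\\ \nonumber
L_{n,t}(f)=\lim_{y\to+\infty}\frac{f(\I y)}{\psi_q(\I y,n,t)} .
\end{gather}
The last integrand in \eqref{sprS} means the boundary value of the whole quotient. These definitions involve only the background and the data $\cS$ of the initial condition. Our main result reads as follows.

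\begin{theorem}\label{thmmain}
Assume Hypothesis~\ref{hyp} and let $\cS$ be given by \eqref{data}. For every $(n,t)\in\Z\times\R$, the form \eqref{sprS} is a well-defined scalar product on $X(n,t)$ and the limit $L_{n,t}$ exists there. The linear equation
\be\label{maineq}
\spr{u}{f}_\cS=L_{n,t}(f)\qquad\text{for all }f\in X(n,t)
\ee
has exactly one solution $u\in X(n,t)$, namely $u=K_0(n,t)\psi(\cdot,n,t)$. Thus
\[
\frac{u(z)}{\psi_q(z,n,t)}=K_0(n,t)^2\Big(1+\frac{K_1(n,t)}z+O(z^{-2})\Big),\qquad z\to\infty,
\]
and \eqref{recon} yields $a(n,t)$ and $b(n,t)$. In particular, $\cS$ and the background determine the solution.
\end{theorem}

\begin{proof}
Let $f\in X(n,t)$. By \eqref{Jcomp}, (X1) is the growth condition of Lemma~\ref{lemconv} for $H(t)$ at the site $n$. By Lemma~\ref{lemjost}, (X2) is the reality condition of that lemma, and (X3) says that $I(f,f)<\infty$. Hence $f=\psi[c]$ for a real $c\in\ell^2([n,\infty))$. Lemma~\ref{lempars} and \eqref{nutime} show that the boundary values in \eqref{sprS} exist and that $\spr{f}{f}_\cS=\|c\|^2$. By polarization, $\spr{\psi[c]}{\psi[c']}_\cS=\spr{c}{c'}$ on $X(n,t)$.

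By \eqref{defY}, $\psi[c]/\psi(n)=Y/m\to c(n)$ as $z\to\infty$. So \eqref{asym} gives
\[
L_{n,t}(\psi[c])=K_0(n,t)\,c(n).
\]
The function $\psi(\cdot,n,t)=\psi[\delta_n]$ belongs to $X(n,t)$. Indeed, (X1) follows from $\psi(n)/J=m/(m+\I)$, (X2) from Lemma~\ref{lemjost}, and (X3) from Lemma~\ref{lempars}. Hence $K_0(n,t)\psi[\delta_n]$ solves \eqref{maineq}. The difference of two solutions is orthogonal to itself and therefore zero.
\end{proof}

A background at $-\infty$ is treated in the same way after reflecting the lattice.

\section{The Gel'fand--Levitan--Marchenko equation}
\label{secglm}

We now look for conditions under which $\Delta=1$ is a Jost weight. In this section $\Psi$ and $\Psi_q$ are Cauchy data at $(0,0)$. Let $\Gamma(z,k,l)$ be the kernel of $\Gamma=(A_{q,0}-z)^{-1}$ at $t=0$. By \eqref{greenA} it equals $\phi_q(k)\psi_q(l)$ for $k\le l$. Let $\tilde H^N$ have the coefficients of $H_q(0)$ for $n<N$ and those of $H(0)$ for $n\ge N$.

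\begin{lemma}\label{lemsr}
Let $Z\subseteq\C_+$, and let $\gamma$ be a nondecreasing positive sequence with
\be\label{gam}
|\Gamma(z,k,l)|^2\le\gamma(k)\gamma(l),\qquad z\in Z,\quad k,l\ge0 .
\ee
If $\sum_{n\ge0}\gamma(n+1)v(n,0)<\infty$, then $\tilde D^N\to1$ and $\tilde\Psi^N\to\Psi_q$ uniformly on $Z$. Moreover, $|D|\asymp1$ on $Z$, and $|D|$ has a boundary value at $\nu$-a.e.\ $\lam$ with $\lam+\I(0,\infty)\subseteq Z$.
\end{lemma}

\begin{proof}
Let $V=\tilde H^N-H_q(0)$ and $\eta(k)=\sum_l|V(k,l)|$. Then $\eps=\sum_k\eta(k)\gamma(k)$ tends to zero as $N\to\infty$. By the Schur test, $V=\eta^{1/2}U\eta^{1/2}$ with $\|U\|\le1$. For $z\in Z$, the operator $P=U\eta^{1/2}\Gamma\eta^{1/2}$ has Hilbert--Schmidt norm at most $\eps$, and $|\tr P|=|\tr V\Gamma|\le\eps$. For $\eps<1$ we obtain $|\log\det(1+P)|\le\sum_{j\ge1}\eps^j/j$. Hence $\tilde D^N\to1$ uniformly by \eqref{Jdet}.

The perturbed resolvent is $\Gamma-\Gamma\eta^{1/2}(1+P)^{-1}U\eta^{1/2}\Gamma$. Its $(0,0)$ entry thus differs from that of $\Gamma$ by at most $\gamma(0)\eps/(1-\eps)$. For any Jacobi operator this entry is $\I+1/(m+\I)$, while $\Psi=D\cdot(m,-1)/(m+\I)$. So $\tilde\Psi^N\to\Psi_q$ uniformly.

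Lemma~\ref{lemtail} now gives $|D|\asymp1$ on $Z$. Consequently $1/|D|$ is the uniform limit on $Z$ of the functions $|\tilde D^N/D|$, which have boundary values $\nu$-a.e.
\end{proof}

The bound \eqref{gam} follows from the growth of the transfer matrices on the spectrum,
\[
T(n)=\max_{0\le k\le n}\ \max_{\lam\in\sig(H_q)}\|\Theta_q(\lam,k,0)\| .
\]
By a finite-gap background we mean a quasi-periodic one as in \cite[Section~4]{emt}, or a constant one.

\begin{lemma}\label{lemgam}
{\rm(i)} If $H_q$ is finite-gap, \eqref{gam} holds on $\C_+$ with $\gamma(n)=C(1+n)$. It holds with constant $\gamma$ if $Z$ has positive distance from the band edges.

{\rm(ii)} If $\inf_na_q(n,0)>0$, \eqref{gam} holds on $\C_+$ with $\gamma(n)=C(1+n)^2T(n)^4$.
\end{lemma}

\begin{proof}
Let $0\le k\le l$.

(i) Since $\|\Gamma\|\le1$ for large $|z|$, it suffices to work near a point $z_0\in\C_+\cup\R$. Use the local coordinate $\zeta=z-z_0$, or $\zeta=\sqrt{z-z_0}$ if $z_0$ is a band edge. By the theta function representation \cite[Chapter~9]{tjac}, the two Weyl solutions can be normalized as
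\[
u_\pm(\zeta,n)=\E^{\pm np(\zeta)}\theta_\pm(\zeta,n).
\]
Here $p$ and $\theta_\pm$ are analytic in a disc around $0$, the $\theta_\pm$ are bounded uniformly in $n$, and $\re p\le0$ for $z\in\C_+$. After division by a power of $\zeta$ we have $u_\pm(0,\cdot)\not\equiv0$. At a band edge we can take $p$ odd and $u_-(\zeta,n)=u_+(-\zeta,n)$.

Each entry $u_-(k)u_+(l)/W(u_-,u_+)$ of the Green function of $H_q$ is bounded near $z_0$, except that it is $O(1/\zeta)$ at an edge \cite[Chapter~8]{tjac}. So $W(u_-,u_+)$ has a simple zero at $\zeta=0$ if $z_0$ is an edge and does not vanish there otherwise. Put $\chi=(u_+-u_-)/\zeta$ in the first case and $\chi=u_-$ in the second. Then $W(\chi,u_+)\ne0$ at $\zeta=0$, so $\phi_q$ is a combination of $\chi$ and $u_+$ with bounded coefficients. By \eqref{defJ}, $\psi_q$ is a bounded multiple of $u_+$. Finally,
\[
|u_+(l)|\le C\E^{-l|\re p|},\qquad |\chi(k)|\le C(1+k)\E^{k|\re p|},
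\]
and the factor $1+k$ is needed only at an edge. This proves (i).

(ii) Put $\beta(n)=(1+n)T(n)^2$ and $d=\dist(z,\sig(H_q))$, attained at $\lam$. The matrix $\Theta_q(\lam,n,0)^{-1}\Theta_q(z,n,0)$ is a product of $n$ factors of the form $1+O(d\,T(n)^2)$. Hence
\[
|\phi_q(n)|+|\psi_q(n)|\le CT(n)\qquad\text{if } d\le1/\beta(n).
\]
The sequence $(H_q-z)(\chi_{[0,\infty)}\psi_q)$ is supported in $\{-1,0\}$ and bounded in $z$, so $|\psi_q(l)|\le C/d$. Together these bounds give $|\psi_q(l)|\le C\beta(l)$ on all of $\C_+$, which settles the case $d\le1/\beta(k)$.

Otherwise let $y=(H_q-z)^{-1}\delta_l$. On $[0,\infty)$ we have
\[
\Gamma\delta_l=y-\big(y(0)-\I a_q(-1)y(-1)\big)\psi_q .
\]
Hence $|\Gamma(z,k,l)|\le C(d^{-1}+d^{-2})\le C\beta(k)\beta(l)$.
\end{proof}

Let $(R_q,\rho_q,1)$ be the scattering data of the background relative to itself. For a finite-gap background $R_q=0$ and $\rho_q=0$.

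\begin{theorem}\label{thmglm}
In addition to Hypothesis~\ref{hyp} assume one of the following:
\begin{enumerate}
\item[(A)] $H_q$ is finite-gap and $\sum_{n\ge0}n\,v(n,0)<\infty$;
\item[(B)] $\inf_na_q(n,0)>0$ and $\sum_{n\ge0}n^2\,T(n+1)^4\,v(n,0)<\infty$.
\end{enumerate}
Then $\Delta=1$ is a Jost weight. With the corresponding $\rho$, put
\begin{align*}
F(k,l,t)&=\frac1{2\pi}\int_{\Sigma_q}\re\big((R-R_q)\psi_q(\lam,k,t)\psi_q(\lam,l,t)\big)\frac{d\lam}{w_q}\\
&\quad+\int\re\big(\psi_q(\lam,k,t)\ol{\psi_q(\lam,l,t)}\big)\,d(\rho-\rho_q).
\end{align*}
For every $(n,t)$, the operator $1+F(t)$ on $\ell^2([n,\infty))$ is bounded, positive, and boundedly invertible. The equation
\be\label{glm}
K(n,k,t)+\sum_{l\ge n}K(n,l,t)F(l,k,t)=\frac{\delta_n(k)}{K(n,n,t)},\qquad k\ge n,
\ee
has a unique square summable solution with $K(n,n,t)>0$. It satisfies $\psi(z,n,t)=\sum_{l\ge n}K(n,l,t)\psi_q(z,l,t)$, and \eqref{recon} holds with
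\[
K_0(n,t)=K(n,n,t),\qquad K_1(n,t)=a_q(n,t)\frac{K(n,n+1,t)}{K(n,n,t)} .
\]
\end{theorem}

\begin{proof}
The first claim follows from Lemmas~\ref{lemsr} and~\ref{lemgam}. Fix $(n,t)$. Let $X_q$ and $\|\cdot\|_q$ be the space and the norm which Theorem~\ref{thmmain} assigns to the background itself. We show that $X=X_q$, with equivalent norms.

Conditions (X1) and (X2) are the same for both spaces. For $f$ satisfying them and for a $\C^2$-valued function $\Xi$, set
\[
\cN(f,\Xi)^2=\int_\R\frac{|f|^2\,d\lam}{|J_q(\lam,n,t)|^2}+\int_\Sigma|\im(f\ol\Xi)|^2\,\frac{d\lam}{w} .
\]
This quantity changes by at most a constant factor if $\Xi$ is multiplied by a real matrix of determinant one which is bounded on $\Sigma$. An example of such a matrix is $\Theta(\lam,n,t)$, since $\Sigma$ is bounded. Also $|J|\asymp|J_q|$ on $\R$, and both are $\asymp1$ on $\Sigma$. So by Lemma~\ref{lemconv}, $f\in X$ if and only if $\cN(f,\Psi)<\infty$, and then $\|f\|_\cS\asymp\cN(f,\Psi)$. The same holds for the background. It thus suffices to prove
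\be\label{NN}
\cN(f,\Psi)\asymp\cN(f,\Psi_q)\quad\text{uniformly in } f.
\ee

In case (A) we have $R_q=0$. Lemma~\ref{lempars}, applied to $\psi_q(\cdot,0,0)$ and $\psi_q(\cdot,-1,0)$, shows that $\int_\Sigma w^{-1}d\lam<\infty$. Since $f$ is bounded on $\Sigma$, it belongs to $X_q$, and
\[
\int_\Sigma|f|^2\,\frac{d\lam}{w}\le2\pi\|f\|_q^2\le C\cN(f,\Psi_q)^2 .
\]
Therefore
\[
|\cN(f,\tilde\Psi^N)-\cN(f,\Psi_q)|\le C\sup_{\C_+}|\tilde\Psi^N-\Psi_q|\;\cN(f,\Psi_q),
\]
with $C$ independent of $N$ and $f$. By Lemma~\ref{lemsr} we can fix $N$ so that the right-hand side is at most $\frac12\cN(f,\Psi_q)$. Lemma~\ref{lemtail} then gives \eqref{NN}.

In case (B) we use the operators $H^N$ from the proof of Lemma~\ref{lemjost}. We have $\Psi_q=\Omega_N\Psi^N$ with $\Omega_N=\Theta_q(\lam,N+1,0)^{-1}\Theta^N(\lam,N+1,0)$. On $\sig(H_q)$ this matrix is a product of factors $1+O(T(j+1)^2v(j,0))$, $0\le j\le N$. It is thus bounded uniformly in $N$, and it is real with determinant one. So $|\im(f\ol{\Psi^N})|\asymp|\im(f\ol{\Psi_q})|$ on $\Sigma$ uniformly in $N$, and \eqref{subseq} gives \eqref{NN}.

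Now $X=X_q$ consists of functions $\psi_q[c]$, and by \eqref{greenA} it contains those with finitely supported $c$. On it we have $\|\psi_q[c]\|_\cS\asymp\|c\|$. Hence the Gram matrix $\spr{\psi_q(k)}{\psi_q(l)}_\cS$, $k,l\ge n$, defines a bounded positive operator with bounded inverse, which represents the scalar product on $X$. Subtracting the Gram matrix for the data of the background, which is the identity, we see that this operator is $1+F(t)$.

Since $\psi(\cdot,n,t)\in X_q$, we can write it as $\psi_q[K(n,\cdot,t)]$. Comparison with \eqref{asym} gives the formulas for $K_0$ and $K_1$. Equation \eqref{glm} is \eqref{maineq} with $f=\psi_q(\cdot,k,t)$. Conversely, any solution of \eqref{glm} satisfies $K(n,n,t)K(n,\cdot,t)=(1+F(t))^{-1}\delta_n$, which proves uniqueness.
\end{proof}

\begin{corollary}
Condition {\rm(B)} holds in each of the following cases, with a constant $s$ depending only on the background.
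\begin{enumerate}
\item[(i)] $\inf_n a_q(n,0)>0$ and $\sum_{n\ge0}\E^{sn}v(n,0)<\infty$.
\item[(ii)] $H_q(0)$ is the Fibonacci Hamiltonian and $\sum_{n\ge0}n^sv(n,0)<\infty$.
\item[(iii)] $E=\sig(H_q)$ is homogeneous, $H_q(0)$ is reflectionless on $E$, and $\sum_{n\ge0}n^sv(n,0)<\infty$.
\end{enumerate}
\end{corollary}

In (ii), $a_q(n,0)=1$ and $b_q(n,0)$ is a positive multiple of $\chi_{[1-\alpha,1)}(n\alpha\bmod1)$, $\alpha=(\sqrt5-1)/2$. In (iii), homogeneous means $|E\cap(\lam-\eps,\lam+\eps)|\ge c\eps$ for $\lam\in E$ and $0<\eps<1$. Reflectionless means $\tilde m_q=-\ol{m_q}$ a.e.\ on $E$, at one site and hence at all sites.

\begin{proof}
In case (i), $T(n)\le C^n$. In case (ii), $T(n)$ is polynomially bounded by \cite{it}. We show the same in case (iii).

At any site $n$ we have
\[
a_q(n-1)^2\spr{\delta_{n-1}}{(H_q-z)^{-1}\delta_{n-1}}=-\frac1{m_q+\tilde m_q},
\]
with imaginary part $1/(2\im m_q)$ a.e.\ on $E$. Hence $\int_E(\im m_q)^{-1}d\lam\le2\pi a_q(n-1)^2$. An orthonormal polynomial $P$ of $H_{q,n}^+$ satisfies $\int_EP^2\im m_q\,d\lam\le\pi$. By Cauchy--Schwarz,
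\[
\int_E|P|\,d\lam\le\sqrt2\,\pi\,a_q(n-1).
\]
The choice $P=1$ shows that $\inf a_q>0$.

A homogeneous set is uniformly perfect. So its Green function with pole at infinity is at most $C\dist(z,E)^{1/s_0}$ for some $s_0\ge1$ \cite{li}. Let $P$ have degree $k\ge1$. By the Bernstein--Walsh inequality, $|P|\le C\max_E|P|$ within distance $k^{-s_0}$ of $E$. Cauchy's estimate then shows that $|P|\ge\frac12\max_E|P|$ on an interval of length $ck^{-s_0}$ centered at a point of $E$. By homogeneity,
\[
\max_E|P|\le Ck^{s_0}\int_E|P|\,d\lam\le Ck^{s_0}.
\]
The entries of $\Theta_q(\cdot,k,0)$ are bounded multiples of orthonormal polynomials of $H_{q,0}^+$ and $H_{q,1}^+$ of degree at most $k$. Hence $T(n)\le C(1+n)^{s_0}$.
\end{proof}

\section{Finite-gap backgrounds without moments}
\label{secfg}

Let $H_q$ be finite-gap and assume only Hypothesis~\ref{hyp}. Let $U\subset\R$ be any open neighborhood of the band edges. By Lemmas~\ref{lemsr} and~\ref{lemgam},
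\be\label{DeltaU}
\Delta_U(z)=\begin{cases}|D(z)|,&\re z\in U,\\ 1,&\re z\notin U,\end{cases}
\ee
is a Jost weight. So the additional datum matters only at the edges. On the complement of the edges, the measure $d\rho_0=|D|^{-2}d\nu$ is well defined. Its density in the gaps is $\cT/\pi$, and its mass at an eigenvalue $\lam$ in a gap is the norming constant $\|\psi(\lam,\cdot,0)\|^{-2}$. We call $(R,\rho_0)$ the \emph{classical data}. In the setting of \cite{emt} they are, up to normalization, the data which enter the right Gel'fand--Levitan--Marchenko kernel.

\begin{theorem}\label{thmstep}
Let $H$ and $H'$ satisfy Hypothesis~\ref{hyp} with the same finite-gap background $H_q$. Suppose that near $-\infty$ each of $H(0)$ and $H'(0)$ is a summable perturbation of a finite-gap operator whose spectrum contains all band edges of $H_q$ in its interior. If the classical data of $H$ and $H'$ agree, then $H(t)=H'(t)$ for all $t$.
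\end{theorem}

\begin{proof}
Near an interior point of a band, the Weyl functions of a finite-gap operator stay in a compact subset of $\C_+$. Apply Lemmas~\ref{lemsr} and~\ref{lemgam}~(i) to the reflected lattice. They show that this remains true for the left Weyl function once a sufficiently remote tail of the perturbation is added. By Lemma~\ref{lemtail}, the rest of the perturbation acts by a M\"obius map which is real on $\R$. Hence we can choose $U$ such that $\tilde m(\lam+\I\eps)$ stays in a compact subset of $\C_+$ for $\lam\in U$ and small $\eps$, for both operators.

For such points $|m+\tilde m|\asymp|m+\I|$. By \eqref{defM}, $M$ is bounded there, so $\nu$ is absolutely continuous on $U$. By \eqref{defT}, $\cT\asymp|D|^{-2}$ a.e.\ on $U$. The same holds for $H'$. The classical data determine $\cT$ a.e., through $\rho_0$ in the gaps and through $1-|R|^2=4w_q\cT$ in the bands. Hence $|D|\asymp|D'|$ a.e.\ on $U$. Outside $U$ both are $\asymp1$.

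Consider $\Lambda=\log(D/D')$. By \eqref{Jdet}, \eqref{dets}, and \eqref{ssf}, $\im\Lambda$ is the Poisson integral of a function in $L^1+L^\infty$. Transferred to the disc, $\Lambda$ therefore lies in the Hardy spaces $H^p$, $p<1$, by Kolmogorov's theorem. Its boundary values are integrable, since those of $\re\Lambda$ are bounded. By Smirnov's theorem it lies in $H^1$ (see \cite{du} for both theorems). So $\re\Lambda$ is the Poisson integral of a bounded function, and $|D|\asymp|D'|$ on $\C_+$.

It follows that \eqref{DeltaU} is a Jost weight for both operators. For both, $\rho$ has no mass at the edges and $d\rho=\Delta_U^2\,d\rho_0$. Theorem~\ref{thmmain} now gives the claim.
\end{proof}

Without such an overlap of the spectra, the first moment cannot be replaced by any moment of smaller order. Nonuniqueness of this kind is known for Schr\"odinger operators \cite{adm} and in the Szeg\H{o} class \cite{khyu}, \cite{voyu}. We include a short example, obtained by the commutation method \cite[Chapter~11]{tjac}, which has the decay we need.

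\begin{theorem}\label{thmex}
Let $a_q=1$, $b_q=0$. There are two different Jacobi operators with $|a(n)-1|+|b(n)|=O(n^{-2})$ as $n\to\pm\infty$ which have the same $R$ and both have $\rho=0$. Thus $\Delta$ cannot be omitted from Theorem~\ref{thmmain}.
\end{theorem}

\begin{proof}
Let $H^{(0)}$ have $b=0$, $a(0)=\frac12$, and $a(n)=1$ for $n\ne0$. Its spectrum is $[-2,2]$ and purely absolutely continuous. The equation $\tau u=2u$ has the positive solutions
\[
u_1(n)=\begin{cases}1,&n\ge1,\\ 2-\frac32n,&n\le0,\end{cases}\qquad u_2(n)=u_1(1-n).
\]
For $j=1,2$ put $B_jf(n)=x_j(n)f(n)-y_j(n)f(n+1)$, where
\[
x_j(n)=\sqrt{\frac{a(n)u_j(n+1)}{u_j(n)}},\qquad y_j(n)=\sqrt{\frac{a(n)u_j(n)}{u_j(n+1)}} .
\]
Then $H^{(0)}=2-B_j^*B_j$. The operator $H^{(j)}=2-B_jB_j^*$ is a Jacobi operator with coefficients $y_j(n)x_j(n+1)$ and $2-x_j(n)^2-y_j(n)^2$. Since $u_j$ is affine near each end, these are $1+O(n^{-2})$ and $O(n^{-2})$. For $n\ge1$ the diagonal of $H^{(1)}$ vanishes, while that of $H^{(2)}$ does not.

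The solutions of $B_jf=0$ and $B_j^*f=0$ are the multiples of $u_j$ and of $(a(n)u_j(n)u_j(n+1))^{-1/2}$, respectively. Neither is in $\ell^2(\Z)$. So $H^{(j)}$ is unitarily equivalent to $H^{(0)}$, and $\rho=0$ because $\Sigma=[-2,2]$.

Write $z=\zeta+\zeta^{-1}$ with $|\zeta|<1$, so that $\psi_q$ is a multiple of $\zeta^n$. The map $B_j$ takes Weyl solutions of $H^{(0)}$ to Weyl solutions of $H^{(j)}$. Since $x_j,y_j\to1$, we have $\psi^{(j)}=B_j\psi^{(0)}/(1-\zeta)$. On $\Sigma$, the coefficient $R$ is characterized by the property that $\ol\psi+R\psi$ is a multiple of $\psi_-$. Applying the real map $B_j$ to this relation gives $R^{(j)}=R^{(0)}(1-\zeta)/(1-\ol\zeta)$ for both $j$.
\end{proof}

\end{document}
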